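\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title[Minimal Tjurina number of complete intersection curves]{The minimal Tjurina number of ordinary complete intersection curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal upper bound for the quotient of the Milnor and Tjurina numbers of ordinary complete intersection curve singularities in any codimension $r$. It equals
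\[
\frac{10+2\sqrt{(3r+2)(6r-1)}}{6r+9}.
\]
This number is $4/3$ for plane curves, is irrational for space curves, and increases to $\sqrt2$ with $r$. The bound holds in a larger class, which for $r=1$ consists of all plane curve singularities, and it settles a problem of Almir\'on for that class. Optimality is deduced from a closed formula for the minimal Tjurina number.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\boldsymbol 0)\subset(\C^{r+1},\boldsymbol 0)$ be a reduced curve singularity defined by $r$ equations $f_1,\dots,f_r$, and let $\OO$ be its local ring. Its Milnor number $\mu$ is the first Betti number of the Milnor fiber, and its Tjurina number is
\[
\tau:=\dim_\C\operatorname{Coker}\big((\partial f_i/\partial x_j):\OO^{r+1}\longrightarrow\OO^r\big).
\]
Greuel \cite{Gr} proved that $\tau\le\mu$, and Dimca and Greuel \cite{DG} proved that $\mu<2\tau$. In a family with constant $\mu$, the quotient $\mu/\tau$ is largest where $\tau$ takes its minimal value $\tau_{min}$. Finding the best bound for this quotient is therefore tied to computing $\tau_{min}$.

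For plane curves the best bound is known. Dimca and Greuel asked in \cite{DG} whether $\mu/\tau<4/3$, and showed that no smaller constant can work. Almir\'on and Blanco \cite{AB} proved the inequality for semi-quasi-homogeneous curves, using the recursion for $\tau_{min}$ of Brian\c con, Granger and Maisonobe \cite{BGM}. For branches it was proved by Alberich-Carrami\~nana, Almir\'on, Blanco and Melle-Hern\'andez \cite{AABM}, by Genzmer and Hernandes \cite{GH} and by Wang \cite{Wa}. The general case is due to Almir\'on \cite{Al}, who then posed the following problem, which we state in terms of the quotient.

\begin{problem}[{\cite[Problem 1]{Al}}]\label{prob}
For isolated complete intersection singularities of given dimension and codimension, is there a rational number $c$ such that $\mu/\tau<c$, and such that $\mu/\tau$ tends to $c$ along a family whose multiplicity tends to infinity?
\end{problem}

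For hypersurfaces, Liu \cite{Liu} gave a first bound, and Ma and Zuo \cite{MZ} recently found the optimal one in every dimension. Their constants are rational. Much less has been published in higher codimension. Parameswaran and Upmanyu \cite{PU} bound $\mu$ by a function of $\tau$ and the dimension. Almir\'on \cite{Al} shows that the bound $4/3$ persists for branches in any codimension that have the semigroup of a plane branch.

In this paper we solve Problem \ref{prob}, in every codimension $r$, for a class of curves that we call \emph{conical}, see Definition \ref{def:conical}. It contains all \emph{ordinary} singularities, that is, those whose tangent cone is a reduced complete intersection. It also contains all plane curve singularities. We prove in Theorem \ref{thm:bound} and Corollary \ref{cor:optimal} that the optimal constant, both for conical and for ordinary singularities, is
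\begin{equation}\label{eq:cr}
c_r:=\frac{10+2\sqrt{(3r+2)(6r-1)}}{6r+9}.
\end{equation}
One has $c_1=4/3$, $c_2=(10+4\sqrt{22})/21=1.3696\ldots$ and $c_r\nearrow\sqrt2$. In particular, for these space curves there is no optimal rational constant.

Optimality comes from a closed formula for $\tau_{min}$ of ordinary singularities whose last equation has large order, see Theorem \ref{thm:formula}. For the upper bound we split $\mu$ and $\tau$ along a blow-up and compare them term by term, a technique used for plane branches in \cite{AABM,GH,Wa}. The infinitely near points are controlled by the inequality for plane curves, and the origin by the Hilbert function of the differentials of a surface containing $X$.

We do not prove the upper bound for arbitrary complete intersection curves. For these, our results show only that no constant smaller than $c_r$ is possible, and Problem \ref{prob} remains open.

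\section{Preliminaries}

Throughout, $r=k+1\ge2$ and $\mm$ is the maximal ideal of $\OO$. We write the equations of $X$ as $f_1,\dots,f_k,g$, and their initial forms as $F_1,\dots,F_k,G$, of degrees $a_1,\dots,a_k,b$.

\begin{definition}\label{def:conical}
The reduced curve singularity $X$ is \emph{conical of type} $(a_1,\dots,a_k;b)$, where $1\le a_i\le b$ and $b\ge2$, if its equations can be chosen so that
\begin{enumerate}
\item the scheme $Z=\{F_1=\dots=F_k=G=0\}\subset\mathbb P^r$ is finite;
\item the curve $Y=\{F_1=\dots=F_k=0\}\subset\mathbb P^r$ is smooth at the points of $Z$.
\end{enumerate}
It is \emph{ordinary} if $Z$ is finite and reduced, in which case (2) is automatic.
\end{definition}

Thus, if $f_1,\dots,f_k$ define a surface whose initial forms cut out a smooth projective curve, then every reduced singular curve cut on it by a function of order at least $\max a_i$ is conical. We will use the notation
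\[
e_i:=a_i-1,\qquad K:=\sum_i e_i,\qquad Q:=\sum_i e_i^2,\qquad A:=\prod_i a_i,\qquad a:=\max_i a_i,
\]
and $s_+:=\max\{s,0\}$. The multiplicity of $X$ is $Ab$.

Let $\omega_X$ be the dualizing module of $X$, viewed as a module of meromorphic forms on the normalization. Let $\Omega\subset\omega_X$ be the image of the module of K\"ahler differentials. We need two results from the literature.

\begin{theorem}[{\cite{BG}, \cite{Gr}, see also \cite{DG}}]\label{thm:greuel}
For a reduced complete intersection curve singularity with $\beta$ branches and delta invariant $\delta$,
\[
\mu=2\delta-\beta+1,\qquad \tau=\dim_\C\omega_X/\Omega .
\]
\end{theorem}

\begin{theorem}[\cite{Al}]\label{thm:plane}
Every reduced plane curve singularity satisfies $3\mu<4\tau$.
\end{theorem}

Let $X$ be conical. Put $R:=\C[x_1,\dots,x_{k+2}]/(F_1,\dots,F_k)$ and let $M:=\Omega^1_R$, graded by $\deg dx_j=1$. Every component of $Y$ meets $Z$, so $Y$ is generically smooth. Hence the conormal sequence
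\begin{equation}\label{eq:conormal}
0\longrightarrow\bigoplus_i R(-a_i)\longrightarrow R(-1)^{k+2}\longrightarrow M\longrightarrow0
\end{equation}
is exact. For $t\ge1$, contraction with the Euler vector field maps $M_t$ onto $R_t$. We denote its kernel by $H_t$, and set $H_0=0$.

It is convenient to write Hilbert functions as expected values. Let $\Xi_1,\dots,\Xi_k$ be independent random variables, with $\Xi_i$ uniform on $\{0,\dots,e_i\}$, and let $\Xi$ be their sum. It is symmetric about $K/2$, with variance
\[
\sigma^2=\sum_i\frac{e_i(e_i+2)}{12}=\frac Q{12}+\frac K6 .
\]
The Hilbert series of $R$ is $\prod_i(1+T+\dots+T^{e_i})/(1-T)^2$, so that $\dim R_t=A\,\E(t+1-\Xi)_+$. For an integer $n$, put $q(n):=n(n+1)/2$ if $n\ge0$ and $q(n):=0$ otherwise. Extend $q$ to $\mathbb R$ by linear interpolation, and define
\[
V(v):=\E\,q(v-\Xi),\qquad W(v):=(k+2)V(v)-\sum_iV(v-e_i).
\]

\begin{lemma}\label{lem:hilbert}
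Let $w:=K^2/4+5Q/12-K/6$, and let $v,t$ be integers.
\begin{enumerate}
\item $\sum_{j\le v}\dim M_j=A\,W(v)$.
\item If $v\ge K-1$, then $W(v)=v(v+1)-w+\sum_iV(K-1-v+e_i)$.
\item If $t\ge K-1$, then $\dim R_t=A(t+1-K/2)$. If $t\ge K+a-1$ and $t\geq 1$, then $\dim H_t=A(t-1+K/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow from \eqref{eq:conormal} and the formula for $\dim R_t$. For (2), put $P(v):=\E\,(v-\Xi)(v-\Xi+1)/2$. For all integers $n$ we have $q(n)+q(-1-n)=n(n+1)/2$. By the symmetry of $\Xi$ this gives $V(v)=P(v)-V(K-1-v)$, and the last term vanishes if $v\ge K-1$. Finally,
\begin{align*}
(k+2)P(v)-\sum_iP(v-e_i)&=\Big(v-\frac K2\Big)^2+\sigma^2+(K+1)\Big(v-\frac K2\Big)-\frac{Q-K}2\\
&=v(v+1)-w.\qedhere
\end{align*}
\end{proof}

\section{The first blow-up and the module of differentials}

Let $X$ be conical, and choose a linear coordinate $z$ that vanishes at no point of $Z$. Let $X'$ be the blow-up of $X$ at the origin and $\OO'$ its semilocal ring, so that $\mm\OO'=z\OO'$. In the corresponding chart, $X'$ is defined by the functions $f_i/z^{a_i}$ and $g/z^b$. By Definition \ref{def:conical}, near each $p\in Z$ the first $k$ of them define a smooth surface transversal to $z=0$. Choose coordinates $(y,z)$ on this surface centered at $p$, and let $\varphi(y,z)$ be an equation of $X'$. It is reduced and not divisible by $z$. Put
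\[
\mu_p:=\dim_\C\frac{\C\{y,z\}}{(\varphi_y,z\varphi_z)},\qquad
\tau_p:=\dim_\C\frac{\C\{y,z\}}{(\varphi,\varphi_y,z\varphi_z)},\qquad
m_p:=\operatorname{ord}\varphi(y,0).
\]
The number $\mu_p$ is the Milnor number of $\varphi$ as a boundary singularity \cite{Ar}. We have $\mu_p=\mu(\varphi)+m_p-1$ and $\sum_pm_p=Ab$.

\begin{lemma}\label{lem:boundary}
For every $p\in Z$ one has $3\mu_p\le4\tau_p$.
\end{lemma}

\begin{proof}
The germ $\varphi_n:=\varphi(y,z^n)$ is reduced, and
\[
\mu(\varphi_n)=n\mu(\varphi)+(n-1)(m_p-1)=n\mu_p-m_p+1.
\]
Its Tjurina ideal contains the pull-back of $(\varphi,\varphi_y,z\varphi_z)$ by the flat map $(y,z)\mapsto(y,z^n)$. Hence $\tau(\varphi_n)\le n\tau_p$. Theorem \ref{thm:plane} gives $3(n\mu_p-m_p+1)\le4n\tau_p$, which also holds when $\varphi_n$ is smooth. Let $n\to\infty$.
\end{proof}

For a real number $v$, set
\[
T(v):=\frac{b(b+K-1)}2+vb-W(v).
\]

\begin{proposition}\label{prop:blowup}
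If $X$ is conical, then for every real $v$,
\[
\mu=Ab(b+K-2)+1+\sum_{p\in Z}\mu_p,\qquad \tau\ge A\,T(v)+\sum_{p\in Z}\tau_p .
\]
If $X$ is ordinary, then all $\mu_p$ and $\tau_p$ vanish, and $\tau\ge A\,T(v)+\dim H_v$ for every integer $v\ge1$.
\end{proposition}

\begin{proof}
The graded ring of $\OO$ is $R/(G)$, and $\mm^n=z^n\OO'$ for large $n$. Therefore
\[
\dim\OO'/\OO=nAb-\dim\OO/\mm^n=Ab(b+K-1)/2.
\]
Applying Theorem \ref{thm:greuel} to $X$ and to the germs of $X'$, we get
\[
\mu=2\dim\OO'/\OO+\sum_p(\mu_p-m_p)+1,
\]
which is the first formula.

Next, consider the chain $\Omega\subset\OO'\Omega\subset\omega_{X'}\subset\omega_X$. By duality, $\dim\omega_X/\omega_{X'}=\dim\OO'/\OO$. At $p$, the module $\OO'\Omega$ is generated by $dz$ and $z\,dy$, while $\omega_{X'}$ is generated by $dz/\varphi_y$. Since $dy=-\varphi_z\,dz/\varphi_y$, the quotient has dimension $\tau_p$. By Theorem \ref{thm:greuel},
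\begin{equation}\label{eq:tau}
\tau=\frac{Ab(b+K-1)}2+\sum_p\tau_p+\dim\OO'\Omega/\Omega .
\end{equation}

Let $v\ge1$ be an integer. The module $\OO'\Omega$ is torsion-free of rank one, so $\OO'\Omega/z^v\OO'\Omega$ has dimension $vAb$. The image of $\Omega$ in it is the image of
\[
\pi:\Omega^1_{\C^{k+2},\boldsymbol 0}\longrightarrow\OO'\Omega/z^v\OO'\Omega .
\]
The kernel of $\pi$ contains the forms with coefficients in $\mm^v$, and all multiples of the $f_i$ and of the $df_i$. Passing to initial forms, the rank of $\pi$ is at most $\sum_{j\le v}\dim M_j=A\,W(v)$. Hence $\dim\OO'\Omega/\Omega\ge A(vb-W(v))$. This is trivially true for $v\le0$, where $W(v)=0$. It extends to real $v$ because $W$ is affine between consecutive integers. Together with \eqref{eq:tau}, this proves the inequality for $\tau$.

If $X$ is ordinary, then $m_p=1$, so $\varphi_y$ is a unit and $\mu_p=\tau_p=0$. Normalize $z(p)=1$. The branch corresponding to $p$ has a parameterization $z\mapsto zp+O(z^2)$, and $\OO'\Omega=\bigoplus_p\C\{z\}dz$. A homogeneous form of degree $v$ whose contraction with the Euler field is $h$ restricts to $(h(p)z^{v-1}+O(z^v))\,dz$. Thus it lies in $\ker\pi$ if $h=0$. This lowers the bound for the rank of $\pi$ by $\dim H_v$.
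\end{proof}

\section{The differentials of a generic ordinary singularity}

In this section we show that the last inequality of Proposition \ref{prop:blowup} is attained when $b$ is large. Assume that all $a_i\ge2$. Let $\Lambda\subset\C^k$ be the finite set $\{x_1^{a_1}=\dots=x_k^{a_k}=1\}$, and let $\FF_j\subset\C^\Lambda$ be the space of restrictions of polynomials of degree at most $j$. Thus $\FF_{-1}=0$ and $\FF_K=\C^\Lambda$.

\begin{lemma}\label{lem:flags}
There are a function $\phi:\Lambda\to\C^*$ and a decomposition $\C^\Lambda=\bigoplus_{j=0}^KE_j$ such that $E_j\subset\FF_j\cap\phi\,\FF_{K-j}$.
\end{lemma}

\begin{proof}
Consider the nondegenerate pairing $\langle h,h'\rangle=\sum_{x\in\Lambda}x_1\cdots x_k\,h(x)h'(x)$. In a monomial of degree at most $K-1$, some $x_i$ has exponent at most $a_i-2$. Hence $\FF_j$ and $\FF_{K-1-j}$ are orthogonal. Their dimensions add up to $A$, by the symmetry of $\Xi$. So $\FF_j^\perp=\FF_{K-1-j}$, which is the Cayley--Bacharach property of $\Lambda$.

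For $\lambda\in\C^\Lambda$, consider the form $\langle h,\lambda h'\rangle$ on $\FF_j$. It is nondegenerate if $\lambda$ is the characteristic function of a subset $\Lambda'$ for which $\FF_j\to\C^{\Lambda'}$ is bijective. Hence a general $\lambda$ is nowhere zero and makes this form nondegenerate for all $j$. With $\phi=1/\lambda$, this says that $\C^\Lambda=\FF_j\oplus\phi\,\FF_{K-1-j}$ for all $j$. Then $E_j:=\FF_j\cap\phi\,\FF_{K-j}$ is a complement of $\FF_{j-1}$ in $\FF_j$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $b\ge2(K+a)$ and $v=\lceil b/2\rceil$. There is an ordinary singularity of type $(a_1,\dots,a_k;b)$ with $\tau=A\,T(v)+\dim H_v$.
\end{proposition}

\begin{proof}
In coordinates $x_1,\dots,x_k,y,z$, take
\[
f_i=F_i=x_i^{a_i}-z^{a_i}-\varepsilon_iy^{a_i},\qquad g=y^b-z^b+\Gamma,
\]
where $\Gamma$ is a form of degree $b+1$ to be chosen, and the $\varepsilon_i$ are small and general. The binary forms $z^{a_i}+\varepsilon_iy^{a_i}$ are reduced and pairwise coprime, so $Y$ is smooth. The scheme $Z$ is reduced and lies in the chart $z=1$, in which we work from now on. As $\varepsilon\to0$, it tends to $\Lambda\times B$, where $B=\{y^b=1\}$.

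By \eqref{eq:conormal}, $M$ has positive depth and is locally free off the origin, so it is torsion-free. Hence $H_{t-1}$ embeds in $H^0(Y,\omega_Y(t-1))$. By adjunction, the latter space consists of the forms
\[
h\,\frac{dy}{x^e},\qquad \deg h\le t+K-3,\qquad\text{where } x^e:=x_1^{e_1}\cdots x_k^{e_k}.
\]
For $t\ge v$ we have $t-1\ge K+a-1$. Then both spaces have dimension $A(t-2+K/2)$ by Lemma \ref{lem:hilbert}, so they coincide.

On $X'$ we have $y^b-1+z\,\Gamma(x,y,1)=0$. Along the branch through $p\in Z$, this gives
\[
dy=\big(-(y\Gamma)(p)/b+O(z)\big)\,dz.
\]
The differentials of elements of $R_t$ and the elements of $H_{t-1}$ therefore restrict to multiples of $z^{t-1}dz$ on every branch. Their coefficients of $z^{t-1}dz$ define, after rescaling on each summand, a linear map
\[
L_t:R_t\oplus H_{t-1}\longrightarrow\C^Z,\qquad \Big(h_1,\;h_2\frac{dy}{x^e}\Big)\longmapsto h_1+\frac{y\,\Gamma}{x^e}\,h_2 .
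\]
Filtering $\OO'\Omega=\bigoplus_p\C\{z\}dz$ by powers of $z$, we obtain
\begin{equation}\label{eq:ranks}
\dim\OO'\Omega/\Omega\le\sum_{t\ge1}(Ab-\operatorname{rank}L_t).
\end{equation}

We claim that $\Gamma$ can be chosen so that $\operatorname{rank}L_t\ge A\min\{b,2t-1\}$ for $t=v$ and $t=v+1$. For these $t$, the image of $L_t$ is spanned by the values on $Z$ of functions that do not depend on $\varepsilon$. By semicontinuity, it suffices to check the claim on $\Lambda\times B$.

Take $\Gamma(x,y,1)=\Gamma_1(x)\psi(y)$. Here $\Gamma_1$ has degree at most $K$ and equals $x^e\phi$ on $\Lambda$, with $\phi$ as in Lemma \ref{lem:flags}, and $\psi$ has degree at most $v+1$. This is allowed because $K+v+1\le b+1$. Let $\Pi_n\subset\C^B$ be the space of restrictions of polynomials in $y$ of degree at most $n$. The span in question contains
\[
\bigoplus_{j=0}^KE_j\otimes\big(\Pi_{t-j}+y\psi\,\Pi_{t+j-3}\big).
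\]
For $\psi=y^{t-j}$, the space in parentheses is $\Pi_{2t-2}$, of dimension $\min\{b,2t-1\}$. Hence, for general $\psi$, it has at least this dimension for all $j$ and both values of $t$. This proves the claim.

The source of $L_v$ has dimension $A(2v-1)\le Ab$, so $L_v$ is injective. Since $2v+1\ge b$, the map $L_{v+1}$ is surjective. Multiplication by $z$ embeds the source of $L_t$ in that of $L_{t+1}$, compatibly with the two maps. Therefore $L_t$ is injective for $t\le v$ and surjective for $t>v$. The right-hand side of \eqref{eq:ranks} is then
\[
vAb-\sum_{t=1}^v(\dim R_t+\dim H_{t-1})=A(vb-W(v))+\dim H_v .
\]
By \eqref{eq:tau}, we get $\tau\le A\,T(v)+\dim H_v$. The reverse inequality is in Proposition \ref{prop:blowup}.
\end{proof}

\section{The minimal Tjurina number and the optimal quotient}

We now compute $\tau_{min}$, prove the upper bound for $\mu/\tau$, and combine the two.

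\begin{theorem}\label{thm:formula}
Let $a_1,\dots,a_k\ge2$ and $b\ge2(K+a)$. The ordinary singularities of type $(a_1,\dots,a_k;b)$ have $\mu=Ab(b+K-2)+1$, and their minimal Tjurina number is
\[
\tau_{min}=A\left(\frac{b(b+K-1)}2+\Big\lfloor\frac{b^2}4\Big\rfloor+\frac{3K^2+4K+5Q}{12}-1\right).
\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:blowup} and \ref{prop:generic}, $\tau_{min}=A\,T(v)+\dim H_v$ with $v=\lceil b/2\rceil$. By Lemma \ref{lem:hilbert}, $W(v)=v(v+1)-w$ and $\dim H_v=A(v-1+K/2)$. Finally, $v(b-v)=\lfloor b^2/4\rfloor$.
\end{proof}

The constant $c_r$ is read off from the leading terms of this formula. Put
\[
\gamma:=1+\frac5{3k},\qquad \vartheta(\beta):=\frac{3\beta^2+2\beta+\gamma}{4\beta(\beta+1)}\quad(\beta>0).
\]
The derivative of $\vartheta$ has the sign of $\beta^2-2\gamma\beta-\gamma$. Hence $\vartheta$ attains its minimum at $\beta_0=\gamma+\sqrt{\gamma^2+\gamma}>2+2/k$, and this minimum is
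\[
\theta:=\frac{1-\gamma+\sqrt{\gamma^2+\gamma}}2=\frac1{c_r}.
\]
The number $\theta$ decreases with $k$, and $1/\sqrt2<\theta<3/4$. We will use the estimates
\begin{equation}\label{eq:theta}
\theta\le\vartheta(3)=\frac{17}{24}+\frac5{144k},\qquad
\theta<\begin{cases}0.723&\text{if }k\ge2,\\0.72&\text{if }k\ge3,\\0.717&\text{if }k\ge4.\end{cases}
\end{equation}

The next lemma compares the contributions of the origin to $\mu$ and to $\tau$, for all types.

\begin{lemma}\label{lem:numerical}
Let $1\le a_i\le b$ and $b\ge2$. There is a real number $v$ such that
\begin{equation}\label{eq:goal}
T(v)>\theta\,b(b+K-2)+\theta/A .
\end{equation}
\end{lemma}

\begin{proof}
We distinguish cases according to the size of $K/b$. The extremal types occur in the first one.

\medskip
\noindent\emph{Case 1: $b\ge2K$.} Take $v=\lfloor b/2\rfloor\ge K$ and put $\eta:=b/2-K\ge0$. Let $n:=K-1-v+e_i$, so that $n\le a_i-2$ and $n+1/2\le e_i-\eta$. If $n<0$, then $V(n)=0$. Otherwise, since $\Xi\ge\Xi_i$,
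\[
V(n)\le\E\,q(n-\Xi_i)=\frac{n(n+1)(n+2)}{6a_i}\le\frac{(e_i-\eta)^2}6 .
\]
Put $\Delta:=Q-K^2/k=\sum_i(e_i-K/k)^2$. Then $\sum_i(e_i-\eta)_+^2\le\Delta+k(K/k-\eta)_+^2$. Moreover, $w=\gamma K^2/4+5\Delta/12-K/6$ and $v(b-1-v)\ge b(b-2)/4$. Lemma \ref{lem:hilbert} now gives
\[
T(v)-\theta\,b(b+K-2)\ge\Phi-\frac k6\Big(\frac Kk-\eta\Big)_+^2+(2\theta-1)b-\frac K6,
\]
where, by the definition of $\theta$,
\[
\Phi:=\frac{3b^2+2bK+\gamma K^2}4-\theta\,b(b+K)=\Big(\frac34-\theta\Big)(\beta_0K-2K-2\eta)^2 .
\]

We claim that $\Phi\ge(k/6)(K/k-\eta)^2$ for $0\le\eta\le K/k$. Since $\beta_0>2+2/k$, the square roots of both sides are affine in $\eta$ on this interval. So it suffices to check the endpoints. The claim is clear at $\eta=K/k$. At $\eta=0$, \eqref{eq:theta} gives
\[
\Phi=(4+\gamma/4-6\theta)K^2\ge\frac{5K^2}{24k}\ge\frac{K^2}{6k}.
\]

It remains to see that $(2\theta-1)b-K/6>\theta/A$. If $K=0$, this follows from $b\ge2$ and $\theta>2/3$. If $K\ge1$, then $A\ge2$ and the left-hand side exceeds $(\sqrt2-1-1/12)b>1/2$.

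\medskip
\noindent\emph{Case 2: $k=1$ and $b<2K$.} Then $a\le b<2a$. Take $v=a-1$, for which $W(v)=(a^2-1)/2$. We get
\[
T(v)-\frac34b(b+K-2)=\frac{(b-a)(2a-b)+b+2}4\ge1,
\]
and \eqref{eq:goal} follows.

\medskip
\noindent\emph{Case 3: $b=2$ and $2\le K\le6$.} Then $k\ge2$, $A=2^K$ and $W(1)=(K+2)2^{-K}$. For these five values of $K$,
\[
T(1)-\theta/A\ge(K+3)(1-2^{-K})>1.446K>2\theta K .
\]

\medskip
In the remaining cases $k\ge2$, and we estimate $W$ using only the symmetry and the variance of $\Xi$. Write
\[
v=y+\frac{K-1}2,\qquad u:=1-\theta,\qquad D:=\frac{b^2}2-yb+W(v).
\]
Then \eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:goal2}
D+\theta/A<u\,b(b+K)+(1-2u)b .
\end{equation}
The right-hand side increases with $u$, so we may replace $u$ by a lower bound from \eqref{eq:theta}.

Let $\Xi_0:=\Xi-K/2$. For all real $\zeta$ we have $2q(\zeta)\le(\zeta+1/2)_+^2$ and $q(\zeta)-q(\zeta-1)=\zeta_+$. Therefore
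\begin{equation}\label{eq:W1}
W(v)\le\E(y-\Xi_0)_+^2+\sum_i\sum_{j=0}^{e_i-1}\E\big(y-j-\tfrac12-\Xi_0\big)_+ .
\end{equation}
For any $t>0$ we have $\zeta_+\le(\zeta+t)^2/(4t)$. With $s:=y+t$, this yields
\begin{equation}\label{eq:W2}
W(v)\le y^2+c\,\sigma^2+\frac1{4t}\Big(K(s^2+\sigma^2)-sQ+\frac13\sum_ie_i^3\Big).
\end{equation}
Here we can always take $c=1$, and by symmetry we can take $c=1/2$ when $y=0$.

\medskip
\noindent\emph{Case 4: $k\ge2$ and $K<b<2K$.} Put $\beta:=b/K$. Take $y=b/4$, $t=(b+K)/6$ and $c=1$, and use $\sum e_i^3\le KQ$. The coefficient of $Q$ in \eqref{eq:W2} becomes $(11-13\beta)/(24(\beta+1))$, which is negative. Since $Q\ge K^2/k$ and $t\ge K/3$,
\[
D\le K^2d+\frac{7b}{24},\qquad d:=\frac{5\beta^2}{16}+\frac{(5\beta+2)^2}{96(\beta+1)}-\frac{13\beta-11}{24k(\beta+1)} .
\]
Expanding both sides shows that
\[
\Big(\frac7{24}-\frac5{144k}\Big)\beta(\beta+1)-d=\frac{2-\beta}{288(\beta+1)}\Big(6\beta^2+9\beta-6+\frac{10\beta^2+40\beta-66}k\Big).
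\]
The last factor is at least $9-16/k>0$. By \eqref{eq:theta}, it follows that $K^2d\le u\,b(b+K)$. In this case $b\ge3$ and $A\ge3$, so
\[
(1-2u-7/24)\,b>3(\sqrt2-1-7/24)>1/4>\theta/A.
\]
This proves \eqref{eq:goal2}.

\medskip
From now on $K\ge b$, and we put $\rho:=K/b$. Since $e_i\le b-1$, we have $k>\rho$. Also, at least two of the $e_i$ are nonzero, whence $A\ge2K$. Finally, $e_i(e_i-1)(b-1-e_i)\ge0$ gives
\begin{equation}\label{eq:cubes}
\sum_ie_i^3\le bQ-(b-1)K\le bQ-\frac23bK\qquad\text{if }b\ge3 .
\end{equation}

\medskip
\noindent\emph{Case 5: $b\ge3$ and $1\le\rho\le2$.} Take $y=b/3-7K/60$, $t=3K/10$ and $c=1$. After inserting \eqref{eq:cubes} in \eqref{eq:W2}, the terms in $Q$ cancel, and
\[
D\le\Big(\frac14+\frac{(10+7\rho)^2}{3600}+\frac{(20+11\rho)^2}{4320}\Big)b^2+\Big(\frac{11\rho}{36}-\frac5{27}\Big)b .
\]
This bound is convex in $\rho$, while the right-hand side of \eqref{eq:goal2} is affine. So it suffices to compare them at the endpoints. With $u=0.277$ we find
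\[
\begin{array}{c|c|c}
\rho&\text{upper bound for }D&\text{right-hand side of \eqref{eq:goal2}}\\\hline
1&0.553\,b^2+0.121\,b&0.554\,b^2+0.446\,b\\
2&0.819\,b^2+0.426\,b&0.831\,b^2+0.446\,b
\end{array}
\]
For $b\ge3$, both differences exceed $1/8>\theta/A$.

\medskip
\noindent\emph{Case 6: $b\ge3$ and $2\le\rho\le7/2$.} Take $y=0$, $t=(K+4b)/10$ and $c=1/2$. Again the terms in $Q$ cancel, and
\[
D\le\Big(\frac12+\frac{\rho(\rho+4)}{40}\Big)b^2+\Big(\frac\rho{12}+\frac{5\rho(3\rho-4)}{36(\rho+4)}\Big)b ,
\]
which is convex in $\rho$. Now $k\ge3$, and with $u=0.28$ we find
\[
\begin{array}{c|c|c}
\rho&\text{upper bound for }D&\text{right-hand side of \eqref{eq:goal2}}\\\hline
2&0.8\,b^2+0.26\,b&0.84\,b^2+0.44\,b\\
7/2&1.157\,b^2+0.713\,b&1.26\,b^2+0.44\,b
\end{array}
\]
For $b\ge3$, both differences exceed $1/16>\theta/A$.

\medskip
\noindent\emph{Case 7: $b\ge2$ and $\rho\ge7/2$.} Take $y=-K/10$. The identity
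\[
\frac{25}9\zeta^2-\Big(\zeta-\frac K{10}\Big)^2-K\Big(\zeta-\frac K{10}\Big)=\Big(\frac{4\zeta}3-\frac{3K}{10}\Big)^2
\]
and \eqref{eq:W1} give
\[
W(v)\le\E\big((y-\Xi_0)_+^2+K(y-\Xi_0)_+\big)\le\frac{25}9\,\E(-\Xi_0)_+^2=\frac{25\sigma^2}{18}\le\frac{25K(b+1)}{216}.
\]
Now $k\ge4$. With $u=0.283$, the right-hand side of \eqref{eq:goal2} exceeds $D$ by at least
\[
(0.0672\,b-0.116)K-0.217\,b^2+0.434\,b\ge0.0182\,b^2+0.028\,b>1/8>\theta/A .
\]
The seven cases cover all types.
\end{proof}

\begin{theorem}\label{thm:bound}
Every conical curve singularity of codimension $r$ satisfies
\[
\frac\mu\tau<c_r<\sqrt2 .
\]
\end{theorem}

\begin{proof}
Choose $v$ as in Lemma \ref{lem:numerical}. By Proposition \ref{prop:blowup}, Lemma \ref{lem:boundary} and $\theta<3/4$,
\[
\tau\ge A\,T(v)+\sum_p\tau_p>\theta\big(Ab(b+K-2)+1\big)+\frac34\sum_p\mu_p\ge\theta\mu .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:optimal}
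For every $r\ge2$ there is a sequence of ordinary singularities of codimension $r$, with multiplicity tending to infinity, along which $\mu/\tau\to c_r$. Hence $c_r$ is the supremum of $\mu/\tau$ over the ordinary, and also over the conical, singularities of codimension $r$. The supremum over all codimensions is $\sqrt2$.
\end{corollary}

\begin{proof}
Take $a_1=\dots=a_k=a$ and $b=\lfloor\beta_0K\rfloor$. Since $\beta_0>2+2/k$, we have $b\ge2(K+a)$ for large $a$. As $Q=K^2/k$, Theorem \ref{thm:formula} gives $\tau_{min}/\mu\to\vartheta(\beta_0)=1/c_r$ when $a\to\infty$. The rest follows from Theorem \ref{thm:bound} and \eqref{eq:cr}.
\end{proof}

Finally, we return to the rationality asked for in Problem \ref{prob}.

\begin{corollary}
For $2\le r\le40$, there is no optimal rational bound for $\mu/\tau$ on the ordinary, or on the conical, singularities of codimension $r$.
\end{corollary}

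\begin{proof}
By Corollary \ref{cor:optimal}, an optimal bound must equal $c_r$. This number is rational only if $(3r+2)(6r-1)$ is a square. The greatest common divisor of the two factors divides $5$, and $3r+2$ is not a square modulo $3$. So we would have $3r+2=5m^2$ and $6r-1=5l^2$, with $2m^2-l^2=1$. The two smallest positive solutions have $m=1$ and $m=5$, and they correspond to $r=1$ and $r=41$.
\end{proof}

\end{document}
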